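\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Lder}{\mathrm{L}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1:}\ }
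\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Prj}{Pr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Projecting and restricting GKZ systems]{Projecting and restricting GKZ systems to arbitrary coordinate subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a pointed integer matrix and $B$ any set of its columns. We compute the derived restriction and projection of the $A$-hypergeometric system to the coordinate subspace $\CC^B$, for every parameter and with no hypothesis on the semigroup ring. When the parameter is not rank-jumping, we determine exactly when each of them vanishes and when each is essentially $B$-hypergeometric.

Steiner asserted that both are always essentially hypergeometric if $A$ is normal and $B$ is a face. We show that this already fails for the Gauss system. It holds for all parameters if and only if no face disjoint from $B$ has rank larger than the codimension of $B$, and it holds for all faces if and only if the cone of $A$ is simplicial.
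\end{abstract}

\maketitle

\section{Introduction}

Fix a matrix $A\in\ZZ^{d\times n}$ whose columns $a_1,\dots,a_n$ are nonzero, generate $\ZZ^d$, and span a pointed cone. Write $D_A$ for the Weyl algebra in $x_1,\dots,x_n$, write $I_A$ for the kernel of the map from $\CC[\partial_1,\dots,\partial_n]$ onto $S_A\coloneqq\CC[\NN A]$, and let $E_A\coloneqq\sum_j a_jx_j\partial_j$ be the vector of Euler operators. The \emph{GKZ} or \emph{$A$-hypergeometric system} \cite{GGZ87,GZK89} with parameter $\beta\in\CC^d$ is
\[ M_A(\beta)\coloneqq D_A/D_A(I_A,\,E_A-\beta). \]
A set $B$ of columns of $A$ determines a coordinate subspace $\CC^B\subseteq\CC^n$, with inclusion $i_B$ and projection $\pi_B$. This paper computes the restriction $i_B^+M_A(\beta)$ and the projection $\pi_{B+}M_A(\beta)$ for all $A$, $B$, and $\beta$.

\subsection{Projection and restriction}
Restrictions of the systems of monomial curves were found in \cite{CJT03,FFCJ11}. Fern\'andez-Fern\'andez and Walther \cite{FFW11} showed that the restriction is a direct sum of $B$-hypergeometric systems when $\beta$ is sufficiently generic and $B$ is sufficiently large. Reichelt and Walther \cite{RW19} studied the $\Ext$ groups between $M_A(\beta)$ and $\CC[x]$, which amounts to the case $B=\emptyset$. The work closest to ours is Steiner's \cite[Th.~5.8]{Ste18}. It treats both functors under two hypotheses: $S_A$ is normal, and $B$ is a face.

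We remove both hypotheses. To $B$ and $\beta$ we attach a finite poset $P_B$, and to a complex $V$ of sheaves on $P_B$ we attach an Euler--Koszul complex $\shK_B(V)$. Let $d_{A/B}=d-\operatorname{rank}B$ and $n_{A/B}=n-|B|$. Suppose that $\beta$ is not exceptional, i.e.\ not rank-jumping; this is automatic if $S_A$ is Cohen--Macaulay. Theorem~\ref{th:main} gives
\begin{align*}
 i_B^+M_A(\beta)&\cong\shK_B(\CC_U)\otimes\Wedge\CC^{d_{A/B}}[-n_{A/B}],\\
 \pi_{B+}M_A(\beta)&\cong\shK_B(\omega_W)\otimes\Wedge\CC^{d_{A/B}}[n_{A/B}-d].
\end{align*}
Here $U$ and $W$ are explicit subsets of $P_B$, while $\CC_U$ is the constant sheaf on $U$ and $\omega_W$ is the cellular complex of $W$. These formulas yield necessary and sufficient conditions for either complex to vanish, and for it to be \emph{essentially $B$-hypergeometric} (Theorem~\ref{th:criterion}). By this we mean that it is isomorphic to a shift of $M\otimes\Wedge\CC^{d_{A/B}}$, with $M$ a finite, possibly empty, direct sum of $B$-hypergeometric systems. Corollary~\ref{cor:dichotomy} finds the exact range, among Cohen--Macaulay matrices, of Steiner's statement that at most one of the two complexes is nonzero.

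\subsection{Exceptional parameters}
At an exceptional parameter the Euler--Koszul complex does not resolve $M_A(\beta)$, and the formulas above can fail. Theorem~\ref{th:all} holds for every parameter. It expresses the restriction and the projection as the two total complexes of one explicit cube of modules, built from finitely many subsets of $P_B$ and the columns outside $B$. For $B=\emptyset$ it is a formula in terms of a squarefree monomial ideal (Corollary~\ref{cor:origin}). We have no purely combinatorial formula at exceptional parameters, and Example~\ref{ex:cross} shows that the poset data do not determine even the dimensions of the cohomology there.

\subsection{The normal case}
According to \cite[Th.~5.8]{Ste18}, the restriction and projection of a normal GKZ system to a face $F$ are always essentially $F$-hypergeometric. This needs a correction. Example~\ref{ex:gauss} gives counterexamples to both parts, and they can be checked by hand. Theorem~\ref{th:normal} shows that either part holds for all $\beta$ exactly when
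\[ \operatorname{rank}F+\operatorname{rank}G\leq d\quad\text{for every face $G$ disjoint from $F$.} \]
For the restriction, it also covers sets $B$ which are not faces.

\subsection{Origins of the method}
Our basic tool is the Euler--Koszul functor of \cite{MMW05}, applied to infinitely generated modules as in \cite{SW09}. The idea of restricting by viewing $S_A$ as a module over $\CC[\NN B]$ comes from \cite{FFW11}. The poset $P_B$ organizes Saito's invariants $E_\tau(\beta)$ \cite{Sai01} and is close to Berkesch's ranking lattices \cite{Ber11}. Lemma~\ref{lem:recover}(3) extends Saito's isomorphism criterion. Proposition~\ref{prop:ishida} adapts Ishida's complex \cite{Ish88}, and the vanishing in its proof is a form of the relation between exceptional parameters and local cohomology along orbits in \cite{Ste19}. Section~\ref{sec:exc} uses falling factorials as in the distractions of \cite{SST00}; similar squarefree relations govern the coefficients of logarithmic series (see \cite{Oku26}).

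\section{Notation and conventions}
Toric notation is fixed in \S\ref{ss:toric}, the $D$-module functors in \S\ref{ss:functors}, and Euler--Koszul complexes in \S\ref{ss:ek}. All complexes are bounded, and unadorned tensor products are over $\CC$.

\subsection{Toric notation}\label{ss:toric}
We identify a set of columns with its set of indices. For $B\subseteq A$, put
\[ \sigma_B\coloneqq\RR_{\geq0}B,\quad d_B\coloneqq\operatorname{rank}B,\quad a_B\coloneqq\sum_{j\in B}a_j,\quad \Lambda_B\coloneqq(\beta+\ZZ^d)\cap\CC B. \]
The set $\Lambda_B$ is a finite, possibly empty, union of cosets of $\ZZ B$. The monomials of $S_B\coloneqq\CC[\NN B]$ are written $t^a$. For $B'\subseteq B$, put $d_{B/B'}\coloneqq d_B-d_{B'}$ and $n_{B/B'}\coloneqq|B\setminus B'|$.

A \emph{face} $G\preceq B$ is the set of all columns of $B$ lying in some face of $\sigma_B$. For a facet $H$ of $B$, we choose a linear form $h_H$ on $\RR B$ which is nonnegative on $B$ and has kernel $\RR H$.

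\subsection{$D$-module functors}\label{ss:functors}
We work with modules over the Weyl algebra $D_B$ in the variables $x_B=(x_j)_{j\in B}$. Let $B'\subseteq B$, and let $M$ be a $D_B$-module. Then $\Lder i_{B'}^*M$ is the Koszul complex on $M$ of the $x_j$ with $j\in B\setminus B'$, and $\pi_{B'+}M$ is the Koszul complex of the corresponding $\partial_j$ (see \cite[\S1.5]{HTT08}). Both are placed in degrees $-n_{B/B'},\dots,0$. We write $i_{B'}^*\coloneqq\HH^0\Lder i_{B'}^*$ and $i_{B'}^+\coloneqq\Lder i_{B'}^*[-n_{B/B'}]$. The exterior algebra $\Wedge\CC^k$ is placed in degrees $-k,\dots,0$ and has zero differential. These are the conventions of \cite{Ste18}.

\subsection{Euler--Koszul complexes}\label{ss:ek}
It is convenient to absorb the parameter into the grading. A \emph{graded $S_B$-module} will mean an $S_B$-module $N=\bigoplus_{\lambda\in\Lambda_B}N_{-\lambda}$ on which $t^a$ has degree $a$. It need not be finitely generated. The induced $D_B$-module is $N[x_B]\coloneqq\CC[x_B]\otimes N$, with $\partial_j$ acting as $\partial/\partial x_j+t^{a_j}$. Each linear form $h$ on $\CC B$ gives a $D_B$-linear endomorphism
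\begin{equation}\label{eq:s}
 s_h\coloneqq h(\deg)+\sum_{j\in B}h(a_j)\,x_jt^{a_j}
\end{equation}
of $N[x_B]$, where $h(\deg)$ multiplies $\CC[x_B]\otimes N_\alpha$ by $h(\alpha)$. These endomorphisms commute. We regard them as the components of a vector $s$, so that $g(s)$ is defined for any polynomial function $g$ on $\CC B$.

The \emph{Euler--Koszul complex} $K_B(N)$ is the Koszul complex of $s$ on $N[x_B]$, in degrees $-d_B,\dots,0$. It is exact in $N$ and extends to complexes. For $\lambda\in\Lambda_B$, put $K_B(\lambda)\coloneqq K_B(S_Bt^{-\lambda})$. Then $\HH^0K_B(\lambda)=M_B(\lambda)$. We call $\lambda$ \emph{exceptional} for $B$ if $K_B(\lambda)$ has any other cohomology. By \cite{MMW05}, these are the parameters at which the rank jumps.

\begin{fact}[{\cite[Prop.~5.1 and Th.~6.6]{MMW05}}]\label{fact:mmw}
If $N$ is finitely generated, then $K_B(N)$ has holonomic cohomology. If moreover $N$ is Cohen--Macaulay of dimension $d_B$, then $K_B(N)$ has cohomology only in degree $0$.
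\end{fact}

We make two elementary observations. First, $E_B-s$ acts on $x^m\otimes N_{-\lambda}$ as the vector $\lambda+Bm$. So $E_B$ acts diagonalizably on the cohomology of $K_B(N)$, with eigenvalues in $\Lambda_B$. In particular, a $B$-hypergeometric system can be a summand of this cohomology only if its parameter lies in $\Lambda_B$.

Second, $\partial/\partial x_j$ is locally nilpotent and commutes with $t^{a_j}$. So $\partial_j$ is bijective (resp.\ locally nilpotent) on $N[x_B]$ whenever $t^{a_j}$ is so on $N$. For $\tau\subseteq B$ it follows that
\begin{equation}\label{eq:loc}
 K_B(N)[\partial^{-\tau}]\cong K_B(N[t^{-\tau}]),
\end{equation}
where the brackets invert $\partial_j$ (resp.\ $t^{a_j}$) for all $j\in\tau$.

\section{Sheaves on the poset of translated faces}
In \S\ref{ss:poset} we introduce $P_B$. In \S\ref{ss:sheaf} we show that an Euler--Koszul complex depends only on a sheaf on $P_B$.

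\subsection{The poset}\label{ss:poset}
\begin{definition}
Let $P_B\coloneqq\{\mu+\ZZ G\mid G\preceq B,\ \mu\in\Lambda_G\}$, ordered by inclusion. An element $p$ determines its face $G_p$, and we put $d_p\coloneqq d_{G_p}$.
\end{definition}

This poset is finite. The elements above $p$ are the $p+\ZZ G$ with $G\succeq G_p$. So closed intervals in $P_B$ are face lattices of polytopes, and $p$ lies below exactly one maximal element.

We declare the upward closed sets to be open. A sheaf $V$ of vector spaces is then a family of stalks $V_p$ with compatible maps $V_p\to V_q$ for $p\leq q$. For a locally closed set $W$, let $\CC_W$ be the constant sheaf on $W$ extended by zero. We have $\Hom(\CC_{\geq p},V)=V_p$ and $\Hom(V,\CC_{\leq p})=V_p^*$. So $\CC_{\geq p}$ is projective and $\CC_{\leq p}$ is injective.

Orient the faces of $\sigma_B$. The \emph{cellular complex} of a locally closed set $W$ is given by
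\[ \omega_W^{-k}\coloneqq\bigoplus_{p\in W,\ d_p=k}\CC_{\leq p}. \]
Its differential consists of the surjections $\CC_{\leq p}\to\CC_{\leq p'}$, for $p$ covering $p'$, multiplied by the incidence signs. The space $\Hom(\CC_{\{p\}},\CC_{\leq q})$ is $\CC$ for $p=q$ and zero otherwise. Hence
\begin{equation}\label{eq:W}
 W=\{p\mid\Ext^\bullet(\CC_{\{p\}},\omega_W)\neq0\}.
\end{equation}

For $\lambda\in\Lambda_B$, define the open sets
\begin{align*}
 U_B(\lambda)&\coloneqq\{p\in P_B\mid\lambda\in p+\NN B\},\\
 U_B^*(\lambda)&\coloneqq\{p\leq\lambda+\ZZ B\mid p+\ZZ H\notin U_B(\lambda)\text{ for all facets }H\succeq G_p\text{ of }B\}.
\end{align*}
Both have largest element $\lambda+\ZZ B$. The first is the union of Saito's sets $E_G(\lambda)$.

\begin{lemma}\label{lem:principal}
Let $p\in P_B$ and $\mu\in p$. Then $U_B(\mu-ka_{G_p})=\{q\mid q\geq p\}$ for $k\gg0$.
\end{lemma}
\begin{proof}
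Put $\lambda=\mu-ka_{G_p}\in p$. Every $q\geq p$ contains $\lambda$ and so lies in $U_B(\lambda)$. Conversely, let $\lambda\in q+\NN B$. Choose a linear form $h$ which vanishes on $G_q$ and is positive on $B\setminus G_q$. Then $h(\mu)-kh(a_{G_p})\in\RR_{\geq0}$, and for large $k$ this forces $G_p\subseteq G_q$. So $\lambda\in\CC G_q$. Since $\NN B\cap\CC G_q=\NN G_q$, we get $\lambda\in q$, and therefore $p\leq q$.
\end{proof}

For each $p$, we fix once and for all a $\lambda_p\in p$ with $U_B(\lambda_p)=\{q\mid q\geq p\}$.

\subsection{The Euler--Koszul complex of a sheaf}\label{ss:sheaf}
A graded $S_B$-module $N$ defines a sheaf $\widetilde N$ with stalks
\[ \widetilde N_p\coloneqq N[t^{-G_p}]_{-\mu}=\varinjlim_k N_{-\mu+ka_{G_p}}\qquad(\mu\in p). \]
Different choices of $\mu$ are identified by the monomials of $\CC[\ZZ G_p]$, and the maps between stalks are localization maps. The functor $N\mapsto\widetilde N$ is exact. In the other direction, a sheaf $V$ defines a graded module $\Gamma_*V$ with $(\Gamma_*V)_{-\lambda}\coloneqq\Gamma(U_B(\lambda),V)$. The monomial $t^a$ acts by restriction to $U_B(\lambda-a)\subseteq U_B(\lambda)$.

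\begin{lemma}\label{lem:negligible}
If $\widetilde N=0$, then each element of $N[x_B]$ is killed by $g(s)$ for some polynomial $g$ with $g(0)\neq0$. In particular, $K_B(N)$ is acyclic.
\end{lemma}
\begin{proof}
We may assume that $N$ is finitely generated. A graded prime filtration then reduces us to $N=S_Gt^{-\lambda}$ with $G\preceq B$, where $t^{a_j}$ acts as zero for $j\notin G$. If $\lambda$ were in $\CC G$, the stalk at $\lambda+\ZZ G$ would be nonzero. So some $h$ vanishes on $G$ but not at $\lambda$, and $s_h$ is the nonzero scalar $-h(\lambda)$. The last claim holds because $s$ kills Koszul cohomology.
\end{proof}

\begin{proposition}\label{prop:K}
The functor $\shK_B(V)\coloneqq K_B(\Gamma_*V)$ on complexes of sheaves preserves quasi-isomorphisms. For every complex $N$ of graded $S_B$-modules, there is a natural quasi-isomorphism $K_B(N)\to\shK_B(\widetilde N)$.
\end{proposition}
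\begin{proof}
Suppose that a map of complexes of graded modules induces a quasi-isomorphism of complexes of sheaves. Applying Lemma~\ref{lem:negligible} to the cohomology of its cone shows that it induces a quasi-isomorphism on $K_B$. By Lemma~\ref{lem:principal}, the sheaf of $\Gamma_*V$ is $V$. This gives the first claim.

Let $w\in N_{-\lambda}$ and $p\in U_B(\lambda)$. Choose $b\in\NN B$ with $\lambda-b\in p$. The class of $t^bw$ in $\widetilde N_p$ does not depend on $b$, since two choices differ by an element of $\ZZ G_p$. These classes form a section over $U_B(\lambda)$. We obtain a natural map $N\to\Gamma_*\widetilde N$ which induces the identity of $\widetilde N$, and the second claim follows.
\end{proof}

The sheaf of $\bigoplus_{\lambda\in\Lambda_B}\CC t^{-\lambda}$ is the constant sheaf, and the submodule $S_Bt^{-\lambda}$ gives the subsheaf $\CC_{U_B(\lambda)}$. Hence $K_B(\lambda)\cong\shK_B(\CC_{U_B(\lambda)})$. For any open set $U$, the finitely generated monomial module
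\begin{equation}\label{eq:NU}
 N(U)\coloneqq\sum_{p\in U}S_Bt^{-\lambda_p}
\end{equation}
has sheaf $\CC_U$, so $\shK_B(\CC_U)\cong K_B(N(U))$. We set $M_B(U)\coloneqq\HH^0\shK_B(\CC_U)$. This holonomic module has generators $e_p$ $(p\in U)$ and relations
\[ (E_B-\lambda_p)e_p=0,\qquad \partial^me_p=\partial^{m'}e_q\quad\text{whenever }\lambda_p-Bm=\lambda_q-Bm'. \]

\section{Projections and restrictions}
In \S\ref{ss:general} we translate both functors into operations on sheaves. In \S\ref{ss:recover} we read off information about $V$ from $\shK_B(V)$. The consequences for GKZ systems are drawn in \S\ref{ss:gkz}.

\subsection{Restricting and projecting Euler--Koszul complexes}\label{ss:general}
Let $B'\subseteq B\subseteq A$. Define an order-preserving map $\rho\colon P_{B'}\to P_B$ by $\rho(p)\coloneqq p+\ZZ G$, where $G$ is the smallest face of $B$ containing $G_p$. Define the closed set $Z\coloneqq\{p\in P_B\mid G_p\subseteq B'\}$.

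\begin{proposition}\label{prop:functors}
For every complex $V$ of sheaves on $P_B$,
\begin{align*}
 \Lder i_{B'}^*\shK_B(V)&\cong\shK_{B'}(\rho^{-1}V)\otimes\Wedge\CC^{d_{B/B'}},\\
 \pi_{B'+}\shK_B(V)&\cong\shK_{B'}(\rho^{-1}\RG_ZV)\otimes\Wedge\CC^{d_{B/B'}}[n_{B/B'}].
\end{align*}
\end{proposition}
\begin{proof}
Put $Y=B\setminus B'$, and let $N$ be any complex of graded $S_B$-modules with $\widetilde N=V$.

\step1 \emph{The restriction.}
The terms of $N[x_B]$ are free over $\CC[x_Y]$. So $\Lder i_{B'}^*K_B(N)$ is the Koszul complex on $N[x_{B'}]$ of the $d_B$ operators \eqref{eq:s}, with the sum now taken over $B'$. Decompose $N$ over $S_{B'}$ according to the degree modulo $\CC B'$, and let $N^\circ$ be the summand with degrees in $\CC B'$. If $h$ vanishes on $B'$, then $s_h$ acts as the scalar $h(\alpha)$ on the summand for $\alpha+\CC B'$. So the other summands give acyclic complexes, and $N^\circ$ gives $K_{B'}(N^\circ)\otimes\Wedge\CC^{d_{B/B'}}$.

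In $S_B$, inverting the monomials of a set of columns is the same as inverting those of the smallest face containing it. Hence the sheaf of $N^\circ$ is $\rho^{-1}V$, and Proposition~\ref{prop:K} gives the first formula.

\step2 \emph{Let $\check N=\bigoplus_{\tau\subseteq Y}N[t^{-\tau}][-|\tau|]$ be the extended \v Cech complex. Then $\pi_{B'+}K_B(N)\cong\Lder i_{B'}^*K_B(\check N)[n_{B/B'}]$.}
If $j\in\tau$, then $\partial_j$ is bijective on $N[t^{-\tau}][x_B]$, so the projection of this module vanishes. We may therefore replace $N$ by $\check N$ on the left.

For a graded module $T$, the complex $\pi_{B'+}(T[x_B])[-n_{B/B'}]$ begins with $T[x_B]$ in degree $0$. Projecting to this term and setting $x_Y=0$ gives a natural $D_{B'}$-linear chain map to $T[x_{B'}]$, which commutes with $s$. Suppose that the $t^{a_j}$ with $j\in Y$ are locally nilpotent on $T$. Conjugation by $\exp(\sum_{j\in Y}x_jt^{a_j})$ then turns $\partial_j$ into $\partial/\partial x_j$ for $j\in Y$, and it does not affect evaluation at $x_Y=0$. By the Poincar\'e lemma, our chain map is a quasi-isomorphism for such $T$. Its source and target are exact in $T$, and all cohomology modules of $\check N$ are of this kind. So it is a quasi-isomorphism for $\check N$. Now take Koszul complexes of $s$.

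\step3 \emph{The sheaf of $\check N$ is $\RG_ZV$.}
The stalk at $p$ of the sheaf of $N[t^{-\tau}]$ is $V_{p'}$, where $p'$ is the least element above $p$ whose face contains $\tau$. So the sheaf of $\check N$ is an exact functor of $V$, and it receives a natural map from $\Gamma_ZV$. For $V=\CC_{\leq q}$, its $\tau$-term is $V$ if $\tau\subseteq G_q$ and zero otherwise. The complex is thus $V$ if $q\in Z$ and is acyclic if $q\notin Z$. In both cases it is quasi-isomorphic to $\Gamma_ZV$. Every $V$ has a finite resolution by direct sums of these injectives, so the claim follows.

The second formula now follows by applying Step~1 to $\check N$.
\end{proof}

\subsection{Recovering the sheaf}\label{ss:recover}
For $p\in P_B$, put $L_p\coloneqq\bigoplus_{\mu\in p}\CC t^{-\mu}$ and $O_p\coloneqq\HH^0K_{G_p}(L_p)$.

\begin{lemma}\label{lem:recover}
Let $V$ be a complex of sheaves on $P_B$, and let $U\subseteq P_B$ be open.
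\begin{enumerate}
\item Each $O_p$ is nonzero and holonomic, with Euler eigenvalues in $p$, and
\[ \shK_B(V)[\partial^{-B}]\cong\bigoplus_{p\text{ maximal}}V_p\otimes O_p. \]
\item If $\shK_B(V)$ has no cohomology in degrees $>k$, then neither does $V$. In particular, $\shK_B(V)\cong0$ only if $V\cong0$.
\item Let $\lambda_1,\dots,\lambda_\ell\in\Lambda_B$. Then $M_B(U)\cong\bigoplus_iM_B(\lambda_i)$ if and only if $U$ is the disjoint union of the $U_B(\lambda_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $G=G_p$ and $\theta_j=x_j\partial_j$. Since $x^m\partial^mt^{-\mu}=x^mt^{Gm-\mu}$, the module $L_p[x_G]$ is free over $\CC[\theta_G]$ on the $t^{-\mu}$ with $\mu\in p$. On $\CC[\theta_G]t^{-\mu}$, the operator $s$ is multiplication by $E_G-\mu$, whose components are $d_G$ affine forms with independent linear parts. So $K_G(L_p)$ is a resolution of $O_p$, and $O_p$ is nonzero with Euler eigenvalues in $p$. It is holonomic because it equals $M_G(\{q\mid q\leq p\})$. If $\widetilde N=V$, then $N[t^{-B}]=\bigoplus_{p\text{ maximal}}V_p\otimes L_p$. Now use \eqref{eq:loc}.

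(2) Let $G\preceq B$. Proposition~\ref{prop:functors} and part (1) give
\begin{equation}\label{eq:stalk}
 \bigl(\Lder i_G^*\shK_B(V)\bigr)[\partial^{-G}]\cong\bigoplus_{G_p=G}V_p\otimes O_p\otimes\Wedge\CC^{d_{B/G}}.
\end{equation}
The left side has no cohomology in degrees $>k$, so the same holds for each $V_p$.

(3) If $U$ is the disjoint union, then $\CC_U=\bigoplus_i\CC_{U_B(\lambda_i)}$, which gives the isomorphism. Conversely, \eqref{eq:stalk} shows that $(i_G^*M_B(U))[\partial^{-G}]$ is the direct sum of the $O_p$ with $p\in U$ and $G_p=G$. The same applies to each $M_B(\lambda_i)=M_B(U_B(\lambda_i))$. Compare the lengths of the parts with Euler eigenvalues in $p$. We find that $p$ lies in exactly one $U_B(\lambda_i)$ if $p\in U$, and in none otherwise.
\end{proof}

\begin{proposition}\label{prop:ishida}
If $\lambda\in\Lambda_B$ is not exceptional for $B$, then $\CC_{U_B(\lambda)}$ is quasi-isomorphic to $\omega_{U_B^*(\lambda)}[-d_B]$.
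\end{proposition}
\begin{proof}
Put $V=\CC_{U_B(\lambda)}$. For $p\in P_B$, let $T_p$ be the complex $\bigoplus_{q\geq p}V_q$, with $V_q$ in degree $d_q-d_p$ and with differential given by the incidence signs. We use twice that the augmented cellular chain complex of a nonempty polytope is acyclic.

\step1 \emph{$T_p$ has cohomology only in degree $d_B-d_p$. This cohomology is $\CC$ if $p\in U_B^*(\lambda)$ and zero otherwise.}
The projectives $\CC_{\geq q}$ with $q\geq p$ form a cellular resolution of $\CC_{\{p\}}$. So $T_p$ computes $\Ext^\bullet(\CC_{\{p\}},V)$. Take $B'=G\coloneqq G_p$ in Proposition~\ref{prop:functors}. The only element of $Z$ above $p$ is then $p$ itself, so $\Hom(\CC_{\{p\}},-)=(\Gamma_Z-)_p$ and $T_p\cong(\RG_ZV)_p$. By Lemma~\ref{lem:recover}(1), the complex
\[ T_p\otimes O_p\otimes\Wedge\CC^{d_{B/G}}[n_{B/G}] \]
is a direct summand of $(\pi_{G+}K_B(\lambda))[\partial^{-G}]$. Since $K_B(\lambda)$ is quasi-isomorphic to a module, this has no cohomology below degree $-n_{B/G}$. So $T_p$ has none below its top degree $d_{B/G}$. The top cohomology is the cokernel of $\bigoplus_HV_{p+\ZZ H}\to V_{p+\ZZ B}$, where $H$ runs over the facets containing $G$. It is as claimed.

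\step2 \emph{Conclusion.}
Form the double complex $\bigoplus_{p\leq q}\CC_{\leq p}\otimes V_q$, with total degree $d_q-d_p$. The differential $\delta'$ lowers $p$, the differential $\delta''$ raises $q$, both carry incidence signs, and the total differential is $\delta'+(-1)^{d_p}\delta''$. The natural maps $V\to\CC_{\leq q}\otimes V_q$, multiplied by $(-1)^{d_q(d_q+1)/2}$, define a chain map from $V$ to the total complex. In the stalk at $r$, the terms with a fixed $q>r$ are indexed by the interval $[r,q]$ and are acyclic for $\delta'$. The only other term is $V_r$. So the chain map is a quasi-isomorphism.

By Step~1, the $\delta''$-cohomology is concentrated in the terms with $q$ maximal. There it forms the complex $\omega_{U_B^*(\lambda)}[-d_B]$.
\end{proof}

\subsection{Restricting and projecting GKZ systems}\label{ss:gkz}
From now on, $\rho$ and $Z$ refer to the pair $B\subseteq A$, and
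\begin{equation}\label{eq:UW}
 U\coloneqq\{p\in P_B\mid\beta\in p+\NN A\},\qquad W\coloneqq\{p\in U_A^*(\beta)\mid G_p\subseteq B\}.
\end{equation}
A face of $A$ contained in $B$ is a face of $B$. So $Z$ is a closed subset of $P_B$ as well as of $P_A$, and we regard $W$ as a locally closed subset of $P_B$.

\begin{theorem}\label{th:main}
Let $B\subseteq A$ and $\beta\in\CC^d$.
\begin{enumerate}
\item We have $i_B^*M_A(\beta)\cong M_B(U)$. This module is nonzero if and only if $\beta\in\NN A+\CC B$.
\item If $\beta$ is not exceptional for $A$, then
\begin{align*}
 i_B^+M_A(\beta)&\cong\shK_B(\CC_U)\otimes\Wedge\CC^{d_{A/B}}[-n_{A/B}],\\
 \pi_{B+}M_A(\beta)&\cong\shK_B(\omega_W)\otimes\Wedge\CC^{d_{A/B}}[n_{A/B}-d].
\end{align*}
The first vanishes if and only if $U=\emptyset$, and the second if and only if $W=\emptyset$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\rho(p)+\NN A=p+\NN A$, we have $U=\rho^{-1}(U_A(\beta))$. Proposition~\ref{prop:functors} therefore gives, for every $\beta$,
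\begin{equation}\label{eq:resK}
 \Lder i_B^*K_A(\beta)\cong\shK_B(\CC_U)\otimes\Wedge\CC^{d_{A/B}}.
\end{equation}
Taking $\HH^0$ gives the isomorphism in (1). By Lemma~\ref{lem:recover}(3) with $\ell=0$, the module $M_B(U)$ vanishes exactly when $U=\emptyset$, that is, when $\beta\notin\NN A+\CC B$.

Let $\beta$ be non-exceptional. Then $K_A(\beta)\cong M_A(\beta)$, and \eqref{eq:resK} is the first formula in (2). The functor $\Gamma_Z$ fixes the injective $\CC_{\leq p}$ if $p\in Z$ and kills it otherwise. For $p\in Z$, the functor $\rho^{-1}$ takes $\CC_{\leq p}$ to the sheaf of the same name on $P_B$. So Proposition~\ref{prop:ishida} gives $\rho^{-1}\RG_Z\CC_{U_A(\beta)}\cong\omega_W[-d]$, and Proposition~\ref{prop:functors} gives the second formula. The vanishing criteria follow from Lemma~\ref{lem:recover}(2) and \eqref{eq:W}.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $B\subseteq A$ and $\beta\in\CC^d$.
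\begin{enumerate}
\item The module $i_B^*M_A(\beta)$ is a direct sum of $B$-hypergeometric systems if and only if $U$ is a disjoint union of sets $U_B(\lambda_i)$.
\item Let $\beta$ be non-exceptional for $A$. Then $i_B^+M_A(\beta)$ (resp.\ $\pi_{B+}M_A(\beta)$) is essentially $B$-hypergeometric if and only if $U$ (resp.\ $W$) is a disjoint union of sets $U_B(\lambda_i)$ (resp.\ $U_B^*(\lambda_i)$) in which no $\lambda_i$ is exceptional for $B$.
\end{enumerate}
In each case, the direct sum which occurs is $\bigoplus_iM_B(\lambda_i)$.
\end{theorem}
\begin{proof}
Part (1) follows from Theorem~\ref{th:main}(1) and Lemma~\ref{lem:recover}(3).

For (2), put $V=\CC_U$ (resp.\ $V=\omega_W[-d_B]$). By Proposition~\ref{prop:ishida} and \eqref{eq:W}, the stated condition is equivalent to
\begin{equation}\label{eq:split}
 V\cong\bigoplus_i\CC_{U_B(\lambda_i)},
\end{equation}
with non-exceptional $\lambda_i$ lying in distinct cosets of $\ZZ B$. If \eqref{eq:split} holds, then $\shK_B(V)\cong\bigoplus_iM_B(\lambda_i)$, and Theorem~\ref{th:main} finishes this direction.

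Conversely, suppose that $\shK_B(V)\otimes\Wedge\CC^{d_{A/B}}\cong M\otimes\Wedge\CC^{d_{A/B}}[k]$ with $M=\bigoplus_iM_B(\lambda_i)$. Comparing the lowest and highest cohomology gives $\shK_B(V)\cong M[k]$. If $M=0$, then $V\cong0$. Otherwise $M[\partial^{-B}]\neq0$ by Lemma~\ref{lem:recover}(1). The stalks of $V$ at maximal points lie in degree $0$, so the same lemma gives $k=0$.

By Lemma~\ref{lem:recover}(2), $V$ has no cohomology in positive degrees. It has no terms in negative degrees, and its term of degree $0$ is a subsheaf of the constant sheaf. So $V\cong\CC_{U'}$ for an open set $U'$. By Lemma~\ref{lem:recover}(3), $U'$ is the disjoint union of the $U_B(\lambda_i)$. Finally, $\bigoplus_iK_B(\lambda_i)\cong\shK_B(V)\cong M$, so no $\lambda_i$ is exceptional. This proves \eqref{eq:split}.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Consider the condition
\begin{equation}\label{eq:lattice}
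 \ZZ^d\cap\CC B\subseteq\bigcup_H\ZZ H,
\end{equation}
where $H$ runs over the facets of $A$ containing $B$. If \eqref{eq:lattice} holds and $\beta$ is not exceptional, then at most one of $i_B^+M_A(\beta)$ and $\pi_{B+}M_A(\beta)$ is nonzero. If \eqref{eq:lattice} fails and $S_A$ is Cohen--Macaulay, then both are nonzero for some $\beta\in\ZZ^d$.
\end{corollary}
\begin{proof}
Suppose that both are nonzero. By Theorem~\ref{th:main}, there are $\mu\in\Lambda_B$ with $\beta\in\mu+\NN A$, and $q\in W$. Take $\mu'\in q$, so that $\mu-\mu'\in\ZZ^d\cap\CC B$. If $\mu-\mu'\in\ZZ H$ for a facet $H\supseteq B$, then $q+\ZZ H\in U_A(\beta)$, contrary to $q\in U_A^*(\beta)$. So \eqref{eq:lattice} fails.

Now let $\nu\in\ZZ^d\cap\CC B$ violate \eqref{eq:lattice}, and put $\beta=\nu-ka_B$ with $k\gg0$. Then $\beta\in\CC B$, so $U\neq\emptyset$. Let $H$ be a facet of $A$. If $H\supseteq B$, then $h_H(\beta)=0$ and $\beta\notin\ZZ H$. Otherwise $h_H(\beta)<0$. In both cases $\beta\notin\ZZ H+\NN A$, so $\{0\}\in W$.
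\end{proof}

If $S_A$ is normal, \eqref{eq:lattice} says that $B$ lies in a facet. In particular, \cite[Cor.~5.9]{Ste18} is valid for all proper faces.

\section{Exceptional parameters}\label{sec:exc}
In \S\ref{ss:cube} we compute the restriction and projection of each cohomology module of $K_A(\beta)$, and so of $M_A(\beta)$, with no condition on $\beta$. In \S\ref{ss:origin} we specialize to the origin. Throughout, $Y\coloneqq A\setminus B$, and $y=(y_j)_{j\in Y}$ are new central variables.

\subsection{A formula valid for all parameters}\label{ss:cube}
\begin{definition}
A \emph{cube} $\bQ$ consists of $D_B[y]$-modules $\bQ(\tau)$ for $\tau\subseteq Y$, together with $D_B[y]$-linear maps
\[ u_j\colon\bQ(\tau)\to\bQ(\tau\cup j),\qquad v_j\colon\bQ(\tau\cup j)\to\bQ(\tau)\qquad(j\notin\tau). \]
We require that $u_jv_j=y_j$ and $v_ju_j=y_j$, and that maps with different indices commute. Let $\Res(\bQ)$ be the total complex of the $v_j$, with $\bQ(\tau)$ in degree $-|\tau|$. Let $\Prj(\bQ)$ be the total complex of the $u_j$, with $\bQ(\tau)$ in degree $|\tau|-n_{A/B}$.
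\end{definition}

For $\tau\subseteq Y$, define, using \eqref{eq:NU},
\[ U_\tau\coloneqq\{p\in P_B\mid\beta\in p+\ZZ\tau+\NN A\},\qquad \bN_\tau\coloneqq\bigoplus_{m\in\NN^Y}N(U_{\tau\cup\supp m})\,y^m. \]
The open sets $U_\tau$ increase with $\tau$, and $U_\emptyset=U$. So $\bN_\tau$ is a finitely generated $S_B[y]$-module. The modules $\bN_\tau[x_B]$ form a cube in which $u_j$ is inclusion and $v_j$ is multiplication by $y_j$. Let $h$ run over the $d$ coordinates of $\CC^d$. The operators
\begin{equation}\label{eq:sy}
 s_h+\sum_{j\in Y}h(a_j)\,y_j
\end{equation}
are commuting endomorphisms of this cube. Let $\bH_k$ be the cube formed by their $k$th Koszul homology. In particular, $\bH_0(\tau)$ is the quotient of $\bN_\tau[x_B]$ by the images of the operators \eqref{eq:sy}. Let $\Fil^r\bH_0(\tau)$ be the image of the part of $\bN_\tau[x_B]$ of degree at least $r$ in $y$.

\begin{theorem}\label{th:all}
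For all $B\subseteq A$, $\beta\in\CC^d$, and $k\geq0$,
\[ \Lder i_B^*\HH^{-k}K_A(\beta)\cong\Res(\bH_k),\qquad \pi_{B+}\HH^{-k}K_A(\beta)\cong\Prj(\bH_k). \]
In particular,
\[ i_B^+M_A(\beta)\cong\Res(\bH_0)[-n_{A/B}],\qquad \pi_{B+}M_A(\beta)\cong\Prj(\bH_0). \]
For $r\gg0$, the last two formulas remain true after each $\bH_0(\tau)$ is divided by $\Fil^{r-|\tau|}$ in the first and by $\Fil^r$ in the second. The terms are then holonomic, and each is a finite iterated extension of quotients of the modules $M_B(U_\eta)$ with $\eta\subseteq Y$.
\end{theorem}
\begin{proof}
\step1 \emph{Reduction to a comparison of localized cubes.}
For any cube, $u_j$ with Koszul signs is a homotopy from $y_j$ to $0$ on $\Res$, and $v_j$ is one on $\Prj$. So $y$ kills the cohomology of both complexes. Localizing the cube at the maximal ideal $(y)\subseteq\CC[y]$ therefore changes neither complex in the derived category of $D_B$-modules.

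A $D_A$-module $M$ defines a cube $\bQ_M$ as follows. Put $\bQ_M(\tau)=M$, with $y_j$ acting as $x_j\partial_j$ for $j\notin\tau$ and as $\partial_jx_j$ for $j\in\tau$. Put $u_j=\partial_j$ and $v_j=x_j$. Then $\Res(\bQ_M)=\Lder i_B^*M$ and $\Prj(\bQ_M)=\pi_{B+}M$. So it suffices to show, for $M=\HH^{-k}K_A(\beta)$, that $\bQ_M$ and $\bH_k$ have isomorphic localizations.

\step2 \emph{The localized cube of $N[x_A]$, where $N=S_At^{-\beta}$.}
Let $L=\CC[\ZZ^d]t^{-\beta}\supseteq N$ and $\theta=(x_j\partial_j)_{j\in Y}$. For $m\in\NN^Y$, write $[y]_m=\prod_jy_j(y_j-1)\cdots(y_j-m_j+1)$. Let $e_\tau\in\NN^Y$ be the indicator vector of $\tau$. Define $D_B[y]$-linear maps
\[ \phi_\tau\colon L[x_B][y]\to\bQ_{L[x_A]}(\tau),\qquad f(y)w\mapsto\partial^{e_\tau}f(\theta)w\quad(w\in L[x_B]). \]
Since $[\theta]_mw=x^mt^{Am}w$, the map $\phi_\emptyset$ is bijective. Each $\partial_j$ is bijective on $L[x_A]$, so every $\phi_\tau$ is bijective. Under these maps, $u_j$ becomes the identity and $v_j$ becomes $y_j$.

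The operator \eqref{eq:s} for $A$ is $D_A$-linear. It sends $w\in L[x_B]$ to $s_hw+\sum_{j\in Y}h(a_j)\theta_jw$, where $s_h$ is given by \eqref{eq:s} with the sum over $B$. So it becomes the operator \eqref{eq:sy}.

The relation $\partial_j\theta_j=(\theta_j+1)\partial_j$ gives
\[ x^mw=\phi_\tau\bigl([y-e_\tau]_m\,t^{-Am-a_\tau}w\bigr). \]
In $\CC[y]_{(y)}$, the polynomial $[y-e_\tau]_m$ is a unit times the product of the $y_j$ with $j\in\supp m\setminus\tau$. Now let $m$ range over $\NN^Y$ and $w$ over $N[x_B]$. We see that $\phi_\tau^{-1}(N[x_A])$ has the same localization as $\bN'_\tau[x_B]$, where
\[ \bN'_\tau\coloneqq\bigoplus_{m\in\NN^Y}N[t^{-(\tau\cup\supp m)}]\,y^m\subseteq L[y]. \]

\step3 \emph{Passing from $\bN'_\tau$ to $\bN_\tau$.}
Let $\eta\subseteq Y$. As in Step~1 of Proposition~\ref{prop:functors}, split $N[t^{-\eta}]$ into $N[t^{-\eta}]^\circ$ and summands on each of which some $s_h$ is a nonzero scalar. The submodules $N[t^{-\eta}]^\circ$ and $N(U_\eta)$ of $L^\circ$ both have sheaf $\CC_{U_\eta}$, and hence so does their sum.

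Let $T$ be the cokernel of either of the inclusions $\bN_\tau\subseteq\bN_\tau+\bN'_\tau\supseteq\bN'_\tau$. By the previous paragraph and Lemma~\ref{lem:negligible}, each element of $T[x_B]$ is killed by $g(s)$ for some polynomial $g$ on $\CC^d$ with $g(0)\neq0$. On the Koszul homology of \eqref{eq:sy}, the operator $g(s)$ acts as $g(-\sum_{j\in Y}y_ja_j)$, which is a unit of $\CC[y]_{(y)}$. So both inclusions induce isomorphisms on localized Koszul homology. They commute with $u_j$ and $v_j$. Together with Steps~1 and~2, this proves the displayed formulas.

\step4 \emph{Truncation.}
We follow Serre's argument for filtered Koszul complexes \cite[Ch.~IV]{Ser00}. Let $\mathcal C_r$ be the subcomplex of $\Res(\bH_0)$ (resp.\ $\Prj(\bH_0)$) by which we wish to divide. Then $\bigoplus_{r\geq0}\mathcal C_rz^r$ is a complex of finitely generated graded modules over the left Noetherian ring $D_B\otimes\CC[y,zy]$. The homotopies of Step~1 map $\mathcal C_r$ to $\mathcal C_{r+1}$, so each $zy_j$ kills the cohomology. The cohomology is thus finitely generated over $D_B[y]$, and so it lives in finitely many $z$-degrees. Hence $\mathcal C_r$ is acyclic for $r\gg0$.

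Finally, the operators \eqref{eq:sy} agree with $s_h$ up to terms raising the degree in $y$. So $\Fil^r\bH_0(\tau)/\Fil^{r+1}\bH_0(\tau)$ is a quotient of $\bigoplus_{|m|=r}M_B(U_{\tau\cup\supp m})$.
\end{proof}

\subsection{The origin}\label{ss:origin}
Take $B=\emptyset$. If $\beta\notin\ZZ^d$, then $P_B$ is empty and both functors give zero. Otherwise $P_B$ is a point, and Theorem~\ref{th:all} reads as follows. We write $y^\tau=\prod_{j\in\tau}y_j$, and $Ay$ for the $d$ linear forms $\sum_ja_jy_j$.

\begin{corollary}\label{cor:origin}
Let $\beta\in\ZZ^d$, and let $I\subseteq\CC[y_1,\dots,y_n]$ be generated by the $y^\tau$ with $\beta\in\NN A+\ZZ\tau$. Then $\Lder i_\emptyset^*M_A(\beta)$ and $\pi_{\emptyset+}M_A(\beta)$ are the complexes $\Res$ and $\Prj$ of the cube
\[ \tau\longmapsto(I:y^\tau)\big/(Ay)(I:y^\tau). \]
\end{corollary}

\begin{example}\label{ex:cross}
We construct two pairs $(A,\beta)$ which have isomorphic pairs $(P_A,U_A(\beta))$ but different restrictions to the origin.

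Let $\sigma\subseteq\RR^5$ be the cone over the $4$-dimensional cross-polytope, or over a small generic rational perturbation of it. Let $a_1,\dots,a_4$ be the primitive vectors on the rays through two pairs of opposite vertices. Their span $X$ has dimension $3$ in the first case and $4$ in the second. Choose $\beta\in(\sigma\cap\ZZ^5)\setminus X$, and put
\[ J=\{a\in\sigma\cap\ZZ^5\mid\beta-a\notin\sigma+\RR a_i\text{ for }i=1,\dots,4\}. \]
This is an ideal of $\sigma\cap\ZZ^5$. If $a,g\in\sigma\cap\ZZ^5$ and $g$ is on none of the four rays, then $a+kg\in J$ for $k\gg0$. So the monoid $J\cup\sum_i\NN a_i$ has a nonzero point on every ray of $\sigma$, and hence it is finitely generated. Let $A$ be its minimal generating set.

The same property of $J$ shows that $\ZZ G=\ZZ^5\cap\RR G$ for every face $G$. It also shows that $\beta\in\NN A+\ZZ\tau$ unless $\tau$ is $\emptyset,\{1\},\dots,\{4\}$. In those five cases $\beta\notin\NN A+\ZZ\tau$, by the choice of $J$ and $\beta$. So for both cones, $P_A$ is the face lattice of the cross-polytope, and $U_A(\beta)$ is the complement of the same five faces.

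Put $i=i_\emptyset$. By \eqref{eq:resK}, $\Lder i^*K_A(\beta)=0$. The truncation triangle of $K_A(\beta)$ then gives $\HH^{-2}\Lder i^*M_A(\beta)\cong i^*\HH^{-1}K_A(\beta)$. Let $R_\tau=\CC[y]/(I:y^\tau)$. Then $R_{\{j\}}$ is $\CC[y_j]$ for $j\leq4$ and zero for $j>4$, and the sequence
\[ 0\to\bigoplus_{j\leq4}R_{\{j\}}\xrightarrow{(y_j)}R_\emptyset\to\CC\to0 \]
is exact. Since $Ay$ is a regular sequence on $\CC[y]$, we have $\bH_1(\tau)=\HH_2(Ay;R_\tau)$. By Theorem~\ref{th:all} and the long exact sequence, $i^*\HH^{-1}K_A(\beta)$ is the kernel of the connecting map
\[ \Wedge^2(\CC^5)^*=\HH_2(Ay;\CC)\to\bigoplus_{j\leq4}\HH_1(Ay;\CC[y_j])=\bigoplus_{j\leq4}a_j^\perp. \]
This map is contraction with the $a_j$, so its kernel is $\Wedge^2X^\perp$. Thus $\HH^{-2}\Lder i^*M_A(\beta)$ has dimension $1$ for the first cone and $0$ for the second.

The projection is nonzero as well. Indeed, the part of $\Prj(\bH_0)$ of degree $0$ in $y$ is a direct summand, and up to shift it is the cochain complex of a simplex relative to four of its vertices. So, by the first cone, neither Theorem~\ref{th:main}(2) nor the first part of Corollary~\ref{cor:dichotomy} extends to exceptional parameters.
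\end{example}

\section{The normal case}
In this section $S_A$ is normal. It is then Cohen--Macaulay \cite{Hoc72}, so $A$ has no exceptional parameters. In \S\ref{ss:classify} we decide when the conditions of Theorem~\ref{th:criterion}(2) hold for every $\beta$. Examples are given in \S\ref{ss:examples}.

\subsection{Hypergeometric restrictions and projections}\label{ss:classify}
For $b\in\RR^d$ and $\xi\in\RR B$, put
\[ \Phi_A(b)\coloneqq\{G\preceq B\mid b\in\sigma_A+\RR G\},\qquad \Phi_B(\xi)\coloneqq\{G\preceq B\mid\xi\in\sigma_B+\RR G\}. \]
A face $G$ lies in $\Phi_A(b)$ if and only if $h_H(b)\geq0$ for all facets $H\supseteq G$ of $A$, and likewise for $\Phi_B$. Below, $\epsilon$ denotes a sufficiently small positive number.

Adding a large multiple of $a_G$ shows that $\ZZ^d\cap(\sigma_A+\RR G)=(\ZZ^d\cap\sigma_A)+\ZZ G$. For $\mu\in\Lambda_G$, the integer vector $\beta-\mu$ is congruent to $\re\beta$ modulo $\RR G$. Therefore
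\begin{align}
 U&=\{p\in P_B\mid G_p\in\Phi_A(\re\beta)\},\label{eq:Unormal}\\
 W&=\{p\in P_B\mid G_p\in\Phi_A(-\re\beta-\epsilon a_A)\}\quad\text{if }B\preceq A.\label{eq:Wnormal}
\end{align}
In particular, the restriction (resp.\ projection) to a face $F$ is nonzero exactly when $\beta\in\CC F+\ZZ^d$ and $h_H(\beta)\geq0$ (resp.\ $h_H(\beta)<0$) for all facets $H\succeq F$.

\begin{lemma}\label{lem:realize}
Let $\xi\in\RR B$, and let $p_0\in P_B$ be maximal. There are $\lambda,\lambda'\in p_0$, neither exceptional for $B$, such that
\[ U_B(\lambda)=U_B^*(\lambda')=\{p\leq p_0\mid G_p\in\Phi_B(\xi)\}. \]
\end{lemma}
\begin{proof}
Replacing $\xi$ by $\xi+\epsilon a_B$, we may assume that no $h_H(\xi)$ is zero. Let $\bar S=\CC[\sigma_B\cap\ZZ B]$ be the normalization of $S_B$, and choose $c\in\NN B$ with $t^c\bar S\subseteq S_B$. As in \eqref{eq:Unormal}, for $\lambda\in p_0$ the sheaf of $\bar St^{-\lambda}$ is the constant sheaf on $\{p\leq p_0\mid G_p\in\Phi_B(\re\lambda)\}$.

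Choose $\lambda\in p_0$ with real part nearest to $k\xi$, where $k\gg0$. Then $h_H(\re\lambda)$ and $h_H(\re\lambda-c)$ both have the sign of $h_H(\xi)$, for every facet $H$ of $B$. So the outer modules in
\[ \bar St^{c-\lambda}\subseteq S_Bt^{-\lambda}\subseteq\bar St^{-\lambda} \]
have the same sheaf, and $U_B(\lambda)$ is as required. Moreover, $K_B(\lambda)\cong K_B(\bar St^{-\lambda})$ by Proposition~\ref{prop:K}. Since $\bar S$ is Cohen--Macaulay, $\lambda$ is not exceptional by Fact~\ref{fact:mmw}.

Let $\lambda'$ be obtained in the same way from $-\xi$. An element $p\leq p_0$ lies in $U_B^*(\lambda')$ exactly when $h_H(-\xi)<0$ for all facets $H\succeq G_p$, that is, when $G_p\in\Phi_B(\xi)$.
\end{proof}

\begin{theorem}\label{th:normal}
Let $S_A$ be normal, let $B\subseteq A$, and consider the following statements.
\begin{enumerate}
\item[(a)] Every nonempty slice $\sigma_A\cap(b+\RR B)$, $b\in\RR^d$, is a translate of $\sigma_B$.
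\item[(b)] $i_B^+M_A(\beta)$ is essentially $B$-hypergeometric for all $\beta\in\CC^d$.
\item[(c)] $\pi_{B+}M_A(\beta)$ is essentially $B$-hypergeometric for all $\beta\in\CC^d$.
\item[(d)] $d_B+d_G\leq d$ for every face $G\preceq A$ with $G\cap B=\emptyset$.
\end{enumerate}
Then (a) implies (b), and the converse holds if $S_B$ is normal. If $B$ is a face of $A$, all four statements are equivalent.
\end{theorem}
\begin{proof}
We use an intermediate statement:
\begin{enumerate}
\item[($*$)] For each $b\in\sigma_A+\RR B$ there is a $\xi\in\RR B$ with $\Phi_A(b)=\Phi_B(\xi)$.
\end{enumerate}

\step1 \emph{(a) is equivalent to ($*$).}
If the slice through $b$ is $b_0+\sigma_B$, then $\xi=b-b_0$ satisfies ($*$).

Conversely, assume ($*$), let $b\in\sigma_A+\RR B$, and put $Q=\{x\in\RR B\mid b+x\in\sigma_A\}$. Let $H_1,\dots,H_\ell$ be the facets of $B$. Put $h_i=h_{H_i}$ and $c_i=\inf_Qh_i\in\RR\cup\{-\infty\}$. Since $Q$ is a polyhedron stable under adding $\sigma_B$, we have $H_i\in\Phi_A(b+x)$ if and only if $h_i(x)\geq c_i$. Also, $\emptyset\in\Phi_A(b+x)$ if and only if $x\in Q$. So for each $x\in\RR B$ there is a $\xi$ with
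\[ h_i(x)\geq c_i\iff h_i(\xi)\geq0\quad\text{for all }i,\qquad x\in Q\iff\xi\in\sigma_B. \]
It follows that $Q=\{x\mid h_i(x)\geq c_i\text{ for all }i\}$.

As $Q$ contains no line, we may assume that $h_1,\dots,h_{d_B}$ are independent and that their $c_i$ are finite. Moving $b$ along $\RR B$, we may assume that these $c_i$ are zero. Let $k>d_B$, and write $h_k=\sum_{i\leq d_B}\gamma_ih_i$. Evaluating at $a_B$ shows that some $\gamma_i$ is positive.

Suppose that $c_k>0$. Take a small $x$ with $\gamma_ih_i(x)>0$ whenever $\gamma_i\neq0$. Its $\xi$ has $\gamma_ih_i(\xi)\geq0$ for all $i\leq d_B$, so $h_k(\xi)\geq0$. This contradicts $h_k(x)<c_k$.

Suppose that $c_k<0$. Take a small $x$ with $\gamma_ih_i(x)<0$ whenever $\gamma_i\neq0$. Its $\xi$ has $\gamma_ih_i(\xi)\leq0$, with strict inequality when $\gamma_i>0$, so $h_k(\xi)<0$. This contradicts $h_k(x)\geq c_k$. Hence all $c_k$ vanish, and $Q=\sigma_B$.

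\step2 \emph{($*$) implies (b), and also (c) if $B$ is a face.}
By \eqref{eq:Unormal} and \eqref{eq:Wnormal}, the set $U$ (resp.\ $W$) has the form $\{p\mid G_p\in\Phi_A(b)\}$. If it is nonempty, then $b\in\sigma_A+\RR B$, and ($*$) supplies a $\xi$. Apply Lemma~\ref{lem:realize} to each maximal element of $P_B$, and then use Theorem~\ref{th:criterion}.

\step3 \emph{(b) implies ($*$) if $S_B$ is normal, and (c) implies ($*$) if $B$ is a face.}
Note that $S_B$ is normal whenever $B$ is a face. Let $b\in\sigma_A+\RR B$. The point $b+\epsilon a_A$ lies in an open chamber of the arrangement of facet hyperplanes of $A$. Choose $\beta\in\ZZ^d$ in this chamber, so that $\Phi_A(\beta)=\Phi_A(b)$. The elements of $P_B$ include $\ZZ G$ for every $G\preceq B$, and $\ZZ B\in U$.

If (b) holds, the part of $U$ below $\ZZ B$ is $U_B(\lambda)$ for some $\lambda\in\ZZ B$, by Theorem~\ref{th:criterion}. Since $S_B$ is normal, $\ZZ G\in U_B(\lambda)$ if and only if $G\in\Phi_B(\lambda)$. So $\Phi_A(b)=\Phi_B(\lambda)$.

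If (c) holds, use the parameter $-\beta$ instead. Then $W=\{\ZZ G\mid G\in\Phi_A(b)\}$, and this equals some $U_B^*(\lambda)$. So $\Phi_A(b)=\Phi_B(-\lambda-\epsilon a_B)$.

\step4 \emph{If $B$ is a face, (a) is equivalent to (d).}
A nonempty slice is a polyhedron with pointed recession cone $\sigma_B$. It is a translate of $\sigma_B$ if and only if it has a single vertex, that is, no bounded face of positive dimension. Its bounded faces are its nonempty intersections with the cones $\sigma_G$, where $G\preceq A$ and $G\cap B=\emptyset$. As the slice varies, the largest dimension of such an intersection is $\dim(\RR G\cap\RR B)$. So (a) holds if and only if $\RR G\cap\RR B=0$ for all these $G$. In particular, (a) implies (d).

For the converse, it suffices to treat a $G$ which is maximal among the faces disjoint from $B$. Every face covering $G$ meets $B$, and so lies in $\RR G+\RR B$. These faces give the rays of the image of $\sigma_A$ in $\RR^d/\RR G$, and those rays span the quotient. Hence $\RR G+\RR B=\RR^d$, and (d) gives $\dim(\RR G\cap\RR B)=d_G+d_B-d\leq0$.
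\end{proof}

\begin{corollary}\label{cor:simplicial}
Let $S_A$ be normal. The restrictions (equivalently, the projections) of $M_A(\beta)$ to all faces are essentially hypergeometric for all $\beta$ if and only if $\sigma_A$ is simplicial.
\end{corollary}
\begin{proof}
Every face of a simplicial cone satisfies (d). Conversely, suppose that every facet $H$ satisfies (a). Each ray outside $H$ gives a vertex of the slice $h_H=1$, so $H$ misses exactly one ray. Every ray is missed by some facet, and is therefore not in the span of the other rays.
\end{proof}

\subsection{Examples}\label{ss:examples}
For a face $F$, the set $\Lambda_F$ is empty or a single coset of $\ZZ F$. So the direct sums above have at most one term, and statements (b) and (c) are those asserted for all faces in \cite[Th.~5.8]{Ste18}. The following check uses none of our results.

\begin{example}\label{ex:gauss}
Take the normal matrix of the Gauss system,
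\[ A=\begin{bmatrix}1&1&1&1\\0&1&0&1\\0&0&1&1\end{bmatrix},\qquad I_A=\langle\partial_1\partial_4-\partial_2\partial_3\rangle,\qquad F=\{a_1,a_2\}. \]
The opposite facet $\{a_3,a_4\}$ violates (d).

Let $\beta=(0,0,1)^\top$. The functions $x_3/x_1$ and $x_4/x_2$ are solutions of $M_A(\beta)$, and both are regular at $(1,1,0,0)$. The formal solutions at a point form the dual of the fiber there. So the fiber of $i_F^*M_A(\beta)$ at $(1,1)$ has dimension at least $2$. On the other hand, every $M_F(\lambda)$ has the form $D_F/D_F(x_1\partial_1-c_1,x_2\partial_2-c_2)$, and its fiber at $(1,1)$ has dimension $1$. Thus $i_F^+M_A(\beta)$ is neither zero nor a shift of any $M_F(\lambda)\otimes\Wedge\CC^1$.

Next let $\beta=-a_3-a_4$. Then $M_A(\beta)$ surjects onto $D_A/D_A(\partial_1,\partial_2,x_3,x_4)$. So $\HH^0\pi_{F+}M_A(\beta)$ surjects onto $\CC[x_1,x_2]$ and is nonzero. The formula of \cite[Th.~5.8]{Ste18} gives $M_F(\lambda)\otimes\Wedge\CC^1[1]$, which lives in degrees $-2$ and $-1$.

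In these two cases, $U$ (resp.\ $W$) consists of all faces of $F$ except $\emptyset$. The proof in \cite{Ste18} compares two unions of torus orbits only along the facets of $F$, and so does not detect the missing face.
\end{example}

\begin{remark}
The complexes $\shK_F(\CC_U)$ cannot be replaced by a smaller class, even for facets of normal matrices. Let $F$ be a pointed matrix with $\ZZ F=\ZZ^{d-1}$ and $S_F$ normal. Let $U'$ be any nonempty upward closed set of its faces. For $G\notin U'$, choose an integral linear form $h_G$ which vanishes on $G$ and is positive on $F\setminus G$. Extend $F$, by columns with $z>0$, to a set $A$ generating the lattice points of
\[ \{(x,z)\in\sigma_F\times\RR_{\geq0}\mid h_G(x)\geq z\text{ for all }G\notin U'\}, \]
and put $\beta=(0,1)$. A face $G'\preceq F$ lies in $\Phi_A(\beta)$ exactly when it is contained in no $G\notin U'$, that is, when $G'\in U'$. So $U=U'$.
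\end{remark}

\end{document}
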